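# Sharp onset of self-induced fragmentation in trapped repulsive bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that strong finite-range repulsion splits the ground state of trapped bosons into incoherent humps. We prove this for the full many-body Hamiltonian, in any dimension, and locate the onset. For broad classes of interactions, in a trap with a vanishingly weak random imperfection, fragmentation begins at the coupling $4(\ln N)^2/(NS_*^2)$, where $S_*$ is a tunneling action of the classical density profile. Below this value the gas is completely condensed. Above it the natural occupations follow a staircase, which we determine. We also identify repulsive systems in which this transition does not occur.

---

Rydberg dressing and dipolar gases make it realistic to confine bosons to a region comparable with the range of their interaction. Such a cloud can break into humps although the trap has no barrier. Whether the humps belong to one condensate is decided by the natural occupations $n_1\ge n_2\ge\dots$. The gas is completely condensed if $n_1/N\to1$, and fragmented if several $n_i$ are of order $N$ [2].

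Streltsov [1] computed ground states of about a hundred bosons, found fragmentation at strong repulsion, and traced it to barriers that the humps create for one another. He proposed that the effect is inevitable and universal. Later simulations extended this picture [3], and Monte Carlo studies of soft-core bosons find insulating droplet crystals [4]. Two-mode theory predicts that coherence is lost when the tunneling amplitude falls to order $N^{-2}$ [2,5].

The rigorous results known to us stop short of the ground-state occupations. Aftalion, Blanc and Jerrard [6] derived the hump profile for rectangular repulsion from a Gross–Pitaevskii functional, which presupposes one condensate. For an external double well, Rougerie and Spehner [7] and Olgiati, Rougerie and Spehner [8] proved that the population variance is $o(N)$. The $N^{-2}$ threshold appears in [7] as an expectation. Refs. [9] treat the evolution of states prepared as fragmented.

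Our aim is to prove self-induced fragmentation, to find its sharp threshold, and to decide when it occurs. No truncation to a few orbitals is made. All proofs are in the Supplementary Material.

Let $\Omega\subset\mathbb R^d$ be a bounded convex container with hard walls, and let

$$
H=\sum_{j=1}^N\Big[-\tfrac12\nabla_j^2+gV(x_j)+\eta\,\xi(x_j)\Big]+\lambda_0\sum_{j<k}W(x_j-x_k),\qquad g=\lambda_0(N-1).\tag{1}
$$

We let $N\to\infty$ and $g\to\infty$. The factor $g$ in front of $V$ keeps the cloud size comparable with the range of $W$, as in [1]. We write $\Psi>0$ for the ground state, $\gamma$ for its one-body density matrix normalized to trace one, and $\rho$ for the diagonal of $\gamma$.

The term $\eta\xi$ is an imperfection of the trap. We take
$$\xi=\sum_k(1+|k|)^{-d-1}\zeta_ke_k,$$
where the $e_k$ are the real Fourier modes of an open cube containing $\overline\Omega$ and the $\zeta_k$ are independent standard Gaussians. The trap is *clean* if $\eta=0$. It is *imperfect* if $\eta\to0$ with $\eta=N^{-o(1)}$, for instance $\eta=1/\ln N$. Limits in an imperfect trap hold in probability over $\xi$.

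We treat two classes of systems, each with a classical profile $\mu$.

**Class A.** The dimension is arbitrary and $V$ is continuous on $\overline\Omega$. The interaction $W$ is even, and is either smooth or continuous and positive definite. The energy $I(\nu)=\int V\,d\nu+\frac12\iint W(x-y)\,d\nu\,d\nu$ has a unique minimizer $\mu$ among probability measures on $\overline\Omega$. Uniqueness is automatic when $\widehat W>0$.

**Class B.** This is the box model of [1]: $\Omega=(0,L)$, $V=0$, and $W=1_{|x|\le D}$ with $L>D$. Put
$$M=\lceil L/D\rceil,\qquad \ell=\frac{L-(M-1)D}{M}.$$
Let $I_1,\dots,I_M\subset[0,L]$ be the closed intervals of length $\ell$ separated by gaps of length $D$. Let $s_i$ be the normalized lowest sine mode of $I_i$. Here $d\mu=M^{-1}\sum_is_i^2\,dx$.

In both classes the self-induced barrier and its tunneling action (Agmon distance) are

$$
U=V+W*\mu-\min_{\overline\Omega}(V+W*\mu),\qquad S(a,b)=\inf_{\Gamma:\,a\to b}\int_\Gamma\sqrt{2U}\,|dx|.\tag{2}
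$$

Paths run in $\overline\Omega$, and distances between sets are infima. The set $K=\operatorname{supp}\mu$ lies in $K_0=\{U=0\}$. Equality $K_0=K$ means that there is no empty well.

For $\tau<\infty$, place two points of $K$ in the same *$\tau$-cluster* if they are joined by a finite chain in $K$ whose steps satisfy $\tau S<2$. Nearby points lie in the same cluster, so there are finitely many clusters $K_1,\dots,K_m$, all compact. Fix disjoint open neighborhoods $\Lambda_i$ of them and put $\psi_i=1_{\Lambda_i}\sqrt\rho$.

**Theorem 1.** *Consider class A or B, with $\sqrt g/\ln N\to\tau\in[0,\infty]$.*

*(a) Let $\tau<\infty$. In an imperfect trap each cluster carries one condensate:*
$$\big\|1_{\Lambda_i}\gamma1_{\Lambda_i}-|\psi_i\rangle\langle\psi_i|\big\|_1\to0,\qquad\|\psi_i\|^2\to\mu(K_i).$$
*This also holds in a clean trap if $W$ is positive definite, and in class B.*

*(b) Let $K_0=A\cup A'$ with $A,A'$ nonempty and compact, $S(A,A')>0$ and $\tau S(A,A')>2$. Put $\Lambda=\{x:S(x,A)<S(x,A')\}$. In an imperfect trap there is an integer $N_A(N,\xi)$ such that, with ground-state probability tending to one, exactly $N_A$ bosons lie in $\Lambda$. Moreover, $\|1_\Lambda\gamma(1-1_\Lambda)\|_1\to0$.*

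*(c) Let $K_0=K$ and $\tau<\infty$, and suppose no two clusters have $\tau S=2$ exactly. In an imperfect trap,*
$$\Big\|\gamma-\sum_{i=1}^m|\psi_i\rangle\langle\psi_i|\Big\|_1\to0.$$
*Thus the fractions $n_i/N$ converge to the cluster masses $\mu(K_i)$.*

The number of clusters rises at every value of $\tau$ excluded in (c). Only finitely many values are therefore excluded in any bounded range, and the occupations form a staircase in $\tau$.

Suppose $K_0=K$. Let $S_*$ be the supremum of $S(A,A')$ over splittings of $K$ into two disjoint nonempty compact sets. The first step of the staircase is at

$$
\lambda_c=\frac{4(\ln N)^2}{N S_*^2}.\tag{3}
$$

For $\lambda_0=c\lambda_c$ the gas is completely condensed if $c<1$ and fragmented if $c>1$. The transition exists exactly when $K$ is disconnected. Since $\lambda_c\to0$, it needs only a weak pair interaction.

Some imperfection is necessary for (b). In a mirror-symmetric trap with two humps and odd $N$, the two populations have the same distribution and cannot be sharp.

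The next theorem includes fixed $\lambda_0$, the regime simulated in [1].

**Theorem 2.** *(a) In class B, take a clean trap, any fixed $\lambda_0>0$, and $N$ divisible by $M$. With probability tending to one, exactly $N/M$ bosons lie near each $I_i$, and*
$$\Big\|\gamma-\frac1M\sum_i|s_i\rangle\langle s_i|\Big\|_1\to0.$$

*(b) In class A, let $V$ and $W$ be smooth. Suppose $K_0=K=\{a_1,\dots,a_M\}\subset\Omega$, with $U$ having a positive definite Hessian at each $a_i$. Take an imperfect trap and $(\ln N)^2\ll g\le N^{2-\epsilon}$ for some $\epsilon>0$. Then*
$$\Big\|\gamma-\sum_i\mu(\{a_i\})\,|\chi_i\rangle\langle\chi_i|\Big\|_1\to0,$$
*where the $\chi_i$ are normalized Gaussians of width of order $g^{-1/4}$ whose centers tend to $a_i$.*

We first apply these results in one dimension. Take a box of any length with Gaussian, sech or softened Coulomb repulsion $(1+x^2/D^2)^{-1/2}$. Then $K_0$ is finite and $K$ has at least two points. In an imperfect box the gas therefore splits into exactly $|K|$ condensates for every sufficiently large finite $\tau$.

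Exponential repulsion $e^{-|x|/b}$ behaves differently. Its profile fills the box, so the gas stays completely condensed for every finite $\tau$.

In the rectangular model $K_0=K$ and all gaps have the same action. The staircase has a single step, from one condensate to $M$ equal ones, at

$$
\lambda_c=\frac{2M(\ln N)^2}{N\,[D-2(1-\kappa)\ell]^2},\qquad
\kappa=\int_0^1\sqrt{t-\frac{\sin2\pi t}{2\pi}}\;dt\approx0.62.\tag{4}
$$

Ref. [1] gave $L>(M-1)D$ as the condition for accommodating $M$ fragments. Our theorems show that the largest such $M$ is attained as $N\to\infty$. For $D=3$ and $L=8$ this gives the three equal fragments found there. For $L=15$ the limit has five fragments, whereas four were found at $N=108$.

In higher dimensions, take $W=e^{-|x|^2/2}$ and $V=\frac12(\omega^2x_1^2+\omega_\perp^2|x_\perp|^2)$ with $\omega_\perp\ge1$, in a large container. For $e^{-1/2}\le\omega<1$ the profile has two equal atoms at $x_1=\pm a$, where $a^2=-\ln\omega$. The gas splits into halves at (3), with

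$$
S_*=\int_{-a}^a\Big[\omega^2(x^2-a^2)+2e^{-(x^2+a^2)/2}\cosh ax-1-\omega^2\Big]^{1/2}dx,\tag{5}
$$

and it remains two-fold fragmented at every fixed $\lambda_0$. For $\omega,\omega_\perp>1$ the profile is one atom, and Theorem 2(b) gives complete condensation at every fixed $\lambda_0$. Strong repulsion alone therefore does not force fragmentation.

The mechanism is a competition between the tunneling factor $e^{-\sqrt gS}=N^{-\tau S+o(1)}$ and $N^{-2}$. The $f$-sum rule bounds the energy cost of transferring a boson between humps. When tunneling exceeds $N^{-2}$, this bound and the positivity of $\Psi$ force phase coherence. When tunneling is smaller, the sum rule and a bound on the average susceptibility freeze the populations.

In summary, self-induced fragmentation is governed by the classical profile, and its onset is given by (3). The results are asymptotic and assume bounded interactions. They do not cover the critical windows, fragmentation near threshold in an exactly clean trap, or soft traps in which the cloud expands without bound.

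# Supplementary Material

We first show that the bosons follow the classical profile, and then prove the loss of coherence in Theorem 1(b). The proof of coherence follows, first within small balls and then across barriers. Theorem 2 and the examples come last.

Constants may depend on the realization $\xi$, but not on $N$. A bound holds *typically* if its probability over $\xi$ tends to one. By passing to almost surely convergent subsequences, we may treat such bounds as deterministic.

## Two energy inequalities

Write $X=(x,Y)$, where $x$ is the first coordinate, and let $\mu_X,\mu_Y$ be the empirical measures. Brackets $\langle\cdot\rangle$ denote ground-state expectations.

The ground state is $C^1$ and positive inside $\Omega^N$, and it minimizes $H$ without any symmetry constraint. Hence $q(\Phi)=\langle\Phi,(H-E)\Phi\rangle\ge0$ for every real $\Phi\in H^1_0(\Omega^N)$. The ground-state representation gives

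$$
q(\Phi)\ge\tfrac12\int\Psi^2|\nabla(\Phi/\Psi)|^2,\qquad q(G\Psi)=\tfrac12\langle|\nabla G|^2\rangle.\tag{S1}
$$

The equality holds for bounded, locally Lipschitz $G$ whenever its right side is finite.

Split $H=-\frac12\nabla_x^2+gv_Y(x)+H'$, where $H'$ acts on $Y$ and $v_Y=V+\eta\xi/g+W*\mu_Y$. Put $\Delta(Y)=\|v_Y-V-W*\mu\|_\infty$, which is bounded.

Let $F_\Phi(Y)=\|\Phi(\cdot,Y)\|$. The convexity inequality for gradients [10], $|\nabla F_\Phi|\le\|\nabla_Y\Phi(\cdot,Y)\|$, shows that $F_\Phi$ has no more $H'$-energy than $\Phi$. For any normalized $\chi\in H_0^1(\Omega)$ we therefore have

$$
0\le q(\chi F_\Phi)\le q(\Phi)+\tfrac12\|\nabla\chi\|^2\|\Phi\|^2-\tfrac12\|\nabla_x\Phi\|^2+g\int\Phi^2\Big[\int\chi^2v_Y-v_Y(x)\Big].\tag{S2}
$$

Since $U$ is continuous with minimum zero, $\epsilon_g=\inf_\chi\{\|\nabla\chi\|^2/2g+\int U\chi^2\}$ tends to zero. Optimizing over $\chi$ gives

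$$
\tfrac12\|\nabla_x\Phi\|^2+g\int U(x)\Phi^2\le q(\Phi)+g\int\Phi^2(\epsilon_g+2\Delta).\tag{S3}
$$

## From the many-body state to the classical profile

Let $\mathsf d(X)$ be the Wasserstein-1 distance from $\mu_X$ to $\mu$.

**Lemma 1.** *For each $\epsilon>0$ there is $c>0$ such that, for large $N$, the events $\mathsf d>\epsilon$ and $\Delta>\epsilon$ have ground-state probability at most $e^{-cN}$. Moreover,*
$$\|\nabla\sqrt\rho\|^2\le\|\nabla_x\Psi\|^2=o(g).\tag{S4}$$
*In class B, $1_{I_i}\gamma1_{I_i}\to M^{-1}|s_i\rangle\langle s_i|$ in trace norm.*

*Proof.* We first show that $\mathsf d\to0$ in probability for any normalized symmetric states $\Phi_N$ with $q(\Phi_N)=o(N)$.

In class A the potential energy is $Ng[I(\mu_X)+o(1)]$, uniformly in $X$. Product states with smooth densities near $\mu$ give $E\le Ng[I(\mu)+o(1)]$. Thus the mean of $I(\mu_X)$ tends to $I(\mu)$. Compactness and uniqueness give the claim.

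In class B, no $M+1$ points can be pairwise more than $D$ apart. By Turán's theorem, the number of interacting pairs is at least $t_N=\sum_i\binom{N_i}2$, where the $N_i$ divide $N$ into $M$ parts as evenly as possible. Placing $N_i$ particles in $s_i$ gives
$$E\le\lambda_0t_N+N[\pi^2/2\ell^2+o(1)].$$
So $\Phi_N$ has kinetic energy per particle at most $\pi^2/2\ell^2+o(1)$. Since $g\to\infty$, its mean of $W(x_1-x_2)$ tends to $1/M$.

We use the quantum de Finetti theorem [11]. For symmetric states with bounded kinetic energy per particle in $\Omega$, a subsequence has $k$-body density matrices converging in trace norm to $\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,dP(u)$, with $P$ a probability measure on unit vectors.

Turán's bound applied to independent samples gives $\iint W\,d\nu\,d\nu\ge1/M$ for every probability measure $\nu$. Hence $\nu=|u|^2dx$ attains this minimum for $P$-almost every $u$. By Fatou's lemma, $\int\frac12\|u'\|^2dP\le\pi^2/2\ell^2$.

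These minimizers were classified in [6]. For completeness, let $C$ be the distribution function of $\nu$. The Euler–Lagrange equation says that $C(x+D)-C(x-D)=1/M$ on $\operatorname{supp}\nu$. Define the support points
$$a_i=\max\{C=(i-1)/M\},\qquad b_i=\min\{C=i/M\}.$$
Suppose $C(a_i-D)=(i-1)/M$, as holds for $i=1$. Then $b_i\le a_i+D$, so $C(b_i-D)=(i-1)/M$ and $C(b_i+D)=i/M$. For $i<M$ it follows that $a_{i+1}\ge b_i+D$ and $C(a_{i+1}-D)=i/M$, which continues the induction.

Thus $u$ lives on $M$ intervals, each of mass $1/M$, with lengths $\ell_i$ satisfying $\sum\ell_i\le M\ell$. Therefore
$$\tfrac12\|u'\|^2\ge\sum_i\frac{\pi^2}{2M\ell_i^2}\ge\frac{\pi^2}{2\ell^2},$$
with equality only for $u=M^{-1/2}\sum_ie^{i\vartheta_i}s_i$. So $P$-almost every $u$ has this form. This proves the claim, and also the last assertion of the lemma.

The claim implies that, for some $c>0$ and large $N$, $q(\Phi)\ge cN\|\Phi\|^2$ for symmetric $\Phi$ supported in $\{\mathsf d\ge\epsilon\}$. Following Agmon [12], take $G=e^{\alpha N(\mathsf d-\epsilon)_+}-1$ with $\alpha^2=c/2$. Since $|\nabla\mathsf d|^2\le1/N$, (S1) gives
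$$c\langle G^2\rangle\le\alpha^2(\langle G^2\rangle+1).$$
Hence $\langle G^2\rangle\le1$, and $\mathsf d>2\epsilon$ is exponentially unlikely.

Small $\mathsf d$ implies small $\Delta$ for large $N$. In class A this follows from uniform continuity of $W$, and in class B from continuity of the distribution function of $\mu$. Finally, (S3) with $\Phi=\Psi$ gives (S4). ∎

## Role of the trap imperfection

The next lemma combines a standard sum-rule inequality [13] with averaging over a random field, in the manner of Wegner and of Aizenman and Wehr [14].

For smooth real $\theta$, choose an expansion $\theta=\sum\theta_ke_k$ on $\Omega$ with finite norm $\|\theta\|_*^2=\sum(1+|k|)^{2d+2}\theta_k^2$. Put $\Theta=\sum_j\theta(x_j)$ and $\widetilde\Theta=\Theta-\langle\Theta\rangle$. Define
$$m_{\pm1}=\langle\widetilde\Theta\Psi,(H-E)^{\pm1}\widetilde\Theta\Psi\rangle.$$

**Lemma 2.** *In an imperfect trap,*
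$$
(\operatorname{Var}\Theta)^2\le m_{-1}m_1,\qquad m_1=\frac N2\int\rho|\nabla\theta|^2,\qquad \mathbb E_\xi\,m_{-1}\le\frac N\eta\|\theta\|_*\|\theta\|_\infty.\tag{S5}
$$
*If $W$ is smooth, then $R(Y)=\|W*(\mu_Y-\rho)\|_{C^1(\Omega)}$ typically satisfies $\langle R^2\rangle\le(N\eta)^{-1}$.*

*Proof.* The first two relations follow from Cauchy–Schwarz and (S1).

Decompose $\xi=\zeta\theta/\|\theta\|_*+\xi^\perp$, where $\zeta$ is a standard Gaussian independent of $\xi^\perp$. The ground state is simple, so perturbation theory gives
$$\partial_\zeta\langle\Theta\rangle=-2\eta\,m_{-1}/\|\theta\|_*.$$
The total variation of the monotone function $\langle\Theta\rangle$ is at most $2N\|\theta\|_\infty$. Integrating against the Gaussian density, which is less than one, proves the third relation.

For smooth $W$, expand $W(x-y)=\sum_kW_k(x)e_k(y)$ on $\Omega\times\Omega$, with $\|W_k\|_{C^1}$ decaying faster than any power. For $\theta=e_k$, (S5) gives $\mathbb E_\xi\operatorname{Var}\Theta\le C(1+|k|)^{(d+3)/2}N\eta^{-1/2}$. Minkowski's inequality yields $\mathbb E_\xi\langle R^2\rangle\le CN^{-1}\eta^{-1/2}$. Markov's inequality finishes the proof. ∎

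## Loss of coherence between distant humps

**Lemma 3.** *Let $\sigma(x)=S(x,K_0)$ and $\tau>0$. For $s>0$ and $p<2\tau s$, we have $\int_{\sigma\ge s}\rho\le N^{-p}$ for large $N$, in a clean or imperfect trap.*

*Proof.* Fix $0<t<\tau$ and put $\Phi=N^{t\sigma(x)}\Psi$. Since $|\nabla\sigma|^2\le2U$, (S1) gives $q(\Phi)\le(1-\delta)g\int U\Phi^2$ for some $\delta>0$.

The weight is polynomially bounded in $N$. By (S3) and Lemma 1, for every $\epsilon>0$,
$$\delta\int U\Phi^2\le3\epsilon\|\Phi\|^2+o(1).$$
Given $0<s'<s$, choose $\epsilon$ so that $\delta U\ge4\epsilon$ on $\{\sigma\ge s'\}$. Then $\int_{\sigma\ge s'}\Phi^2\le CN^{2ts'}$. Hence $\int_{\sigma\ge s}\rho\le CN^{-2t(s-s')}$. Take $t$ large enough and $s'$ small enough. ∎

*Proof of Theorem 1(b).* Choose $s$ with $\tau s>1$ and $2s<S(A,A')$. The compact sets $\{S(\cdot,A)\le s\}$ and $\{S(\cdot,A')\le s\}$ lie inside and outside $\Lambda$, respectively. Let $\theta$ be smooth, equal to one near the first set and zero near the second.

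By Lemma 3, the mass of $\rho$ outside these sets is at most $N^{-2-\beta}$ for some $\beta>0$. So $m_1\le CN^{-1-\beta}$, while typically $m_{-1}\le N/\eta^2$. Therefore $\operatorname{Var}\Theta\to0$.

With probability at least $1-N^{-1-\beta}$, all particles lie in the two sets, and $\Theta$ equals the population of $\Lambda$. That population thus equals one integer $N_A$ with probability tending to one.

Projecting onto this population changes $\Psi$ by $o(1)$, and hence changes $\gamma$ by $o(1)$ in trace norm. The projected state has no one-body matrix elements between $\Lambda$ and its complement. ∎

## Coherence inside a small ball

In this section and the next we assume the hypotheses of Theorem 1(a). In particular, $g=O(\ln^2N)$.

**Lemma 4.** *There is $r_0>0$ such that every open ball $B$ centered on $K$, of radius at most $r_0$, admits unit vectors $f_B(Y)\ge0$ with*
$$\big\|1_B(x)\,(\Psi-\sqrt\rho\,f_B)\big\|\to0.\tag{S6}$$

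*Proof.* It suffices to approximate $1_B\Psi$ by a nonnegative product $\phi(x)f(Y)$. Indeed, $|\sqrt{\rho(x)}-\phi(x)\|f\||\le\|\Psi(x,\cdot)-\phi(x)f\|$, so normalizing $f$ at most doubles the error.

In class B, take $r_0<D/2$. By Lemma 1, $1_B\gamma1_B$ has a rank-one limit. The Schmidt decomposition of $1_B\Psi$ gives the product, whose factors may be replaced by their absolute values.

In class A we find an operator $h=-\frac12\nabla^2+O(g)$, with lowest eigenvalue $e_0$ and eigenfunction $\phi>0$, such that

$$
\tfrac12\int\phi^2|\nabla_x(\Psi/\phi)|^2\le\langle h-e_0\rangle\le N^{-1/3}.\tag{S7}
$$

For smooth $W$ in an imperfect trap, take $h=-\frac12\nabla^2+g(V+W*\rho)+\eta\xi$. Then (S2), with $\Phi=\Psi$ and $\chi=\phi$, gives $\langle h-e_0\rangle\le2g\langle R\rangle$. Lemma 2 implies (S7).

For positive definite $W$, let $\phi$ minimize the Hartree energy at coupling $\lambda_0N$, and let $h$ be its mean-field operator. Onsager's inequality reads
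$$\sum_{j<k}W(x_j-x_k)\ge N\sum_j(W*\phi^2)(x_j)-\frac{N^2}2\int\phi^2\,W*\phi^2-\frac N2W(0).$$
Comparison with $\phi^{\otimes N}$ gives $\langle h-e_0\rangle\le\lambda_0W(0)/2$, which again implies (S7).

Let $\Omega_g$ be the convex set of points farther than $g^{-1/2}$ from the wall. Hardy's inequality for convex domains and (S4) give
$$\int_{\Omega\setminus\Omega_g}\rho\le4g^{-1}\|\nabla_x\Psi\|^2\to0.$$
Since $|\nabla^2\phi|\le Cg\phi$, Harnack's inequality [15] holds with a uniform constant on balls of radius comparable to $g^{-1/2}$. Chaining such balls bounds $\sup\phi^2/\inf\phi^2$ on $B\cap\Omega_g$ by $CN^{Cr_0}$.

Let $f(Y)$ be the mean of $\Psi/\phi$ over $B\cap\Omega_g$. The Poincaré inequality on this convex set and (S7) give
$$\|1_{B\cap\Omega_g}(\Psi-\phi f)\|^2\le CN^{Cr_0-1/3}.$$
This tends to zero for small $r_0$. ∎

If two such balls share a point of $K$, their intersection carries mass bounded away from zero. Their vectors $f_B$ then agree up to $o(1)$.

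## Coherence across a barrier

Fix $a,b\in K$ with $\tau S(a,b)<2$. We shall show that the vectors $f_a,f_b$ belonging to small balls $B_a,B_b$ around these points agree up to $o(1)$.

### Paths and orbitals

Choose a Lipschitz path $\Gamma:[0,1]\to\overline\Omega$ from $a$ to $b$ whose action, multiplied by $\tau$, is less than two. For $x\in B_a\cap\Omega$ and $y\in B_b\cap\Omega$, define

$$
z_s=(1-\alpha_s)\Gamma(s)+\alpha_s[(1-s)x+sy],\qquad
\alpha_s=\max\Big\{\delta,\,1-\frac s\delta,\,1-\frac{1-s}\delta\Big\}.
$$

This path runs from $x$ to $y$ inside $\Omega$. At each $s$, the coefficient of $x$ or of $y$ is at least $\delta/2$. Put
$$U_s=\sup_{x,y}U(z_s),\qquad \mathcal A(t,t')=\int_t^{t'}\sqrt{2U_s}\;\sup_{x,y}|\dot z_s|\,ds.$$

For $(x,y)=(a,b)$, the velocity is bounded uniformly in $\delta$ and tends almost everywhere to $\dot\Gamma$ as $\delta\to0$. Choosing first $\delta$ and then the radii small therefore ensures $\tau\mathcal A(0,1)<2$. We also choose the radii so that the spheres have $\mu$-measure zero, and put $m_a=\mu(B_a)>0$ and $m_b=\mu(B_b)>0$.

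Let $\theta_a$ be a Lipschitz cutoff in $B_a$, equal to one except in a boundary layer of width $g^{-1/4}$. Let $u$ be the normalization of $\theta_a\min(\sqrt\rho,g^{d+1})$. Define $v$ in the same way in $B_b$.

The truncation removes mass $o(1)$, by (S4) and the Sobolev inequality with exponent $2+2/d$. Hence

$$
\|u\|_\infty=N^{o(1)},\qquad\|\nabla u\|^2=o(g),\qquad 1_{B_a}(x)\Psi=\sqrt{m_a}\,u(x)f_a(Y)+o(1)\ \text{ in }L^2,\tag{S8}
$$

and likewise for $v$.

Put $F=F_\Psi$. Let $\mathbb P$ and $\mathbb E$ refer to the probability density $u(x)^2v(y)^2F(Y)^2$.

### A lower bound under the barrier

**Lemma 5.** *There is $\beta>0$ such that, with $\mathbb P$-probability tending to one,*
$$\Psi(z_s,Y)^2\ge N^{-2+\beta}\,\Psi(x,Y)\Psi(y,Y)\quad\text{for all }s\in[0,1].\tag{S9}$$

*Proof.* Put $w=\ln\Psi$. Let $G(x,y,Y)$ be locally Lipschitz, with $0\le G\le1$ and $\mathbb E|\nabla G|^2=O(1)$. Define
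$$\Xi=G(x,y,Y)\,u(x)v(y)\Psi(x_1,Y),$$
and let $\Phi_s(z,Y)^2$ be the density of $(z_s,Y)$ under $\Xi^2$.

Change variables from $x$ or $y$ to $z_s$, using a coefficient that is at least $\delta/2$. The convexity inequality for gradients gives $\Phi_s\in H_0^1(\Omega^N)$ and
$$\|\nabla_z\Phi_s\|^2\le4\delta^{-2}\|\nabla_{x,y}\Xi\|^2=o(g),\qquad\|\nabla_Y\Phi_s\|\le\|\nabla_Y\Xi\|.$$

Regard $\Xi$ as a function of $(x_1,Y)$. By (S1), the integral of $q(\Xi)$ over $x,y$ equals $\frac12\mathbb E|\nabla_YG|^2$. Comparing energies as in (S2), we obtain
$$
q(\Phi_s)\le o(g)+g\int\Xi^2[v_Y(z_s)-v_Y(x_1)]\le gU_s\,\mathbb EG^2+o(g),
$$
uniformly in $s$. The last step uses $U\ge0$ and $\langle\Delta\rangle\to0$.

By (S1), $\|\nabla\Phi_s-\Phi_s\nabla w\|^2\le2q(\Phi_s)$. Its first-coordinate part yields

$$
\big(\mathbb E\,G^2|\nabla_xw(z_s,Y)|^2\big)^{1/2}\le(2gU_s\,\mathbb EG^2)^{1/2}+o(\sqrt g).\tag{S10}
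$$

For $G=1$, the function $\Phi_s$ is a function of $z$ times $F(Y)$. The remaining coordinates then give

$$
\mathbb E|\nabla_Yw(z_s,Y)-\nabla\ln F|^2\le Cg.\tag{S11}
$$

Fix $t<t'$ and put $Z=[w(z_{t'},Y)-w(z_t,Y)]/\sqrt g$. By (S10) with $G=1$ and by (S11), $\mathbb E|\nabla Z|^2\le C$. We may therefore take
$$G=\min\{1,(|Z|-\mathcal A(t,t')-\epsilon)_+/\epsilon\}.$$
Integrating (S10) along the path and using Cauchy–Schwarz gives
$$
(\mathcal A(t,t')+\epsilon)\,\mathbb EG^2\le\mathbb E\,G^2|Z|\le\mathcal A(t,t')\,\mathbb EG^2+o(1).
$$
Thus $\mathbb EG^2\to0$, and $\mathbb P(|Z|>\mathcal A(t,t')+2\epsilon)\to0$.

Apply this to all pairs in a fixed grid of mesh $1/n$. By (S10), $\mathbb E\int_0^1|\partial_sw(z_s,Y)|^2ds\le Cg$. The probability that $w$ oscillates by more than $\epsilon\sqrt g$ in some grid interval is therefore at most $C/(n\epsilon^2)$. Since $n$ is arbitrary, with probability tending to one,
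$$2w(z_s,Y)\ge w(x,Y)+w(y,Y)-\sqrt g\,[\mathcal A(0,1)+6\epsilon]$$
for all $s$. For small $\epsilon$ this is (S9). ∎

### Transferring one boson

Define $T=N^{-1}\sum_j|u\rangle\langle v|_j$ and $\Phi=T\Psi$. Both $T$ and $T^\dagger$ are contractions and preserve positivity. In the sense of forms,
$$q(T\Psi)+q(T^\dagger\Psi)=\langle[T^\dagger,[H,T]]\rangle.$$

For each one- or two-body term of $H$, only the summands of $T$ and $T^\dagger$ acting on the same particles contribute. The potentials give $O((Ng+N^2\lambda_0)/N^2)$. The kinetic terms give at most $C(\|\nabla u\|^2+\|\nabla v\|^2+\|\nabla_x\Psi\|^2)/N$. Hence $q(\Phi)\le Cg/N$.

Put $\mathcal D=\Psi^2|\nabla_x(\Phi/\Psi)|^2$. Since $\Phi$ is symmetric, (S1) gives

$$
\int\mathcal D\le\frac2N\,q(\Phi)\le\frac{Cg}{N^2}.\tag{S12}
$$

**Lemma 6.** *$\langle f_a,f_b\rangle\to1$.*

*Proof.* Consider $J=|\Phi(y,Y)\Psi(x,Y)-\Phi(x,Y)\Psi(y,Y)|$. We first prove

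$$
\int u(x)v(y)\,J\;dx\,dy\,dY\to0.\tag{S13}
$$

Where (S9) holds, integrating $\nabla_x(\Phi/\Psi)$ along the path gives, almost everywhere,
$$J\le CN^{1-\beta/2}\,[\Psi(x,Y)\Psi(y,Y)]^{1/2}\Big[\int_0^1\mathcal D(z_s,Y)\,ds\Big]^{1/2}.$$
The image of Lebesgue measure $dx\,dy$ under $z_s$ has density at most $C\delta^{-d}$. By Cauchy–Schwarz, (S8) and (S12), this region contributes at most $N^{-\beta/2+o(1)}$.

Let $\mathcal B$ be the set where (S9) fails, and put $\Psi_u(Y)=\int u\Psi\,dx\le F(Y)$. By (S8), $1_{B_a}\Psi=u\Psi_u+o(1)$ in $L^2$. Therefore
$$\int_{\mathcal B}u(x)v(y)\Phi(y,Y)\Psi(x,Y)\le\|\Phi\|\,\mathbb P(\mathcal B)^{1/2}+o(1)\to0.$$
The other term of $J$ is treated with $u$ and $v$ exchanged. This proves (S13).

Writing out $T^\dagger$ and using symmetry, we deduce

$$
\big\|\Psi\,(T^\dagger T\Psi)-(T\Psi)(T^\dagger\Psi)\big\|_{L^1}\to0.\tag{S14}
$$

Let $\hat n_u=N^{-1}\sum_j|u\rangle\langle u|_j$, and define $\hat n_v$ similarly. On symmetric functions, $T^\dagger T=\hat n_v\hat n_u+O(1/N)$ in norm. By (S8) and Lemma 1,
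$$\hat n_u\Psi=\mu_X(B_a)\Psi+o(1)=m_a\Psi+o(1),$$
and likewise for $v$. Thus $T^\dagger T\Psi=m_am_b\Psi+o(1)$.

Since $|\sqrt r-\sqrt{r'}|^2\le|r-r'|$, (S14) now gives
$$\sqrt{(T\Psi)(T^\dagger\Psi)}=\sqrt{m_am_b}\,\Psi+o(1)\quad\text{in }L^2.$$
The arithmetic–geometric mean inequality yields
$$\langle T\rangle=\tfrac12\langle\Psi,T\Psi+T^\dagger\Psi\rangle\ge\sqrt{m_am_b}-o(1).$$
On the other hand, (S8) gives $\langle T\rangle=\sqrt{m_am_b}\,\langle f_a,f_b\rangle+o(1)$. The lemma follows. ∎

*Proof of Theorem 1(a) and (c).* Cover $K_i$ by finitely many small balls in $\Lambda_i$ centered on $K_i$. Their centers are joined by finite chains with steps $\tau S<2$. By Lemma 6, all their vectors $f_B$ agree with one vector $f_i$ up to $o(1)$. The rest of $\Lambda_i$ has vanishing mass, by Lemma 1. Hence $1_{\Lambda_i}\Psi=\psi_if_i+o(1)$, which proves (a).

Under the hypotheses of (c), if there is more than one cluster, each satisfies $\tau S(K_i,K\setminus K_i)>2$. Part (b) then removes all off-diagonal blocks. ∎

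## From the threshold to strong repulsion

*Proof of Theorem 2(a).* Here $\tau=\infty$. The barrier is positive in the gaps, as computed in the next section. By Lemma 3, the mass of $\rho$ farther than any fixed $\epsilon$ from $K$ decays faster than every power of $N$.

Take $\epsilon<\ell/4$ with $\ell+4\epsilon<D$. Let $\theta_i$ be a Lipschitz cutoff equal to one within $\epsilon$ of $I_i$ and zero beyond $2\epsilon$.

Fix $i\ne j$. Consider all assignments $\pi$ of particles to humps in which particle 1 goes to hump $i$ and the populations satisfy $N_i\ge N_j+2$. Put
$$G=\sum_\pi\prod_k\theta_{\pi(k)}(x_k),\qquad\Phi=G\Psi.$$
The summands have disjoint supports. The gradient $\nabla_kG$ vanishes unless $x_k$ is at least $\epsilon$ from $K$. Hence $q(\Phi)\to0$.

In (S2), take $\chi$ to be the lowest sine mode of $I_j$ shortened by $2\epsilon$ at each end. The inserted particle interacts only with the $N_j$ particles of hump $j$. The removed particle interacted with at least $N_i-1$ others. Thus
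$$0\le o(1)+\Big[\frac{\pi^2}{2(\ell-4\epsilon)^2}-\frac{\pi^2}{2(\ell+4\epsilon)^2}-\lambda_0\Big]\|\Phi\|^2.$$
The bracket is negative for small $\epsilon$, so $\|\Phi\|\to0$.

By symmetry, $\|\Phi\|^2=\langle(N_i/N)1_{N_i\ge N_j+2}\rangle+o(1)$, and $N_i/N\to1/M$ in probability. With probability tending to one, all populations therefore differ by at most one. When $M$ divides $N$, they all equal $N/M$.

The off-diagonal blocks vanish as in Theorem 1(b), and Lemma 1 gives the diagonal blocks. ∎

*Proof of Theorem 2(b).* Theorem 1(b) removes the off-diagonal blocks, so consider one atom $a_i$. The function $V+W*\rho$ converges in $C^2$ to $U$ plus a constant. It therefore has a local minimum $b\to a_i$. Put
$$Q(x)=\tfrac12(x-b)\cdot\operatorname{Hess}U(a_i)\,(x-b).$$
Given $\delta>0$, on a small fixed ball around $a_i$ and for large $N$,
$$g\,|v_Y(x)-v_Y(b)-Q(x)|\le2\delta gQ(x)+C_\delta\,gR(Y)^2+o(1).$$

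The oscillator $h_0=-\frac12\nabla^2+gQ$ has a Gaussian ground state $\chi_i$, with energy $c_0\sqrt g$ and gap $c_1\sqrt g$ for fixed $c_0,c_1>0$.

Let $\theta$ be a cutoff in the ball, equal to one near $a_i$, and put $\Phi=\theta(x)\Psi$. Then $q(\Phi)=O(1)$ and $\|\Phi\|^2\to\mu(\{a_i\})$. Using a cut-off version of $\chi_i$ in (S2) gives
$$(1-2\delta)\langle\Phi,h_0\Phi\rangle\le(1+2\delta)c_0\sqrt g\,\|\Phi\|^2+O(1)+C_\delta\,g\langle R^2\rangle.$$

By Lemma 2 and $g\le N^{2-\epsilon}$, the last term is $o(\sqrt g)$. The part of $\Phi$ orthogonal to $\chi_i$ thus has squared norm at most $C\delta+o(1)$. Let $\delta\to0$. ∎

## Classical profiles of the examples

**Rectangular repulsion.** On the humps, $W*\mu=1/M$. Let $\varsigma(y)=y/\ell-\sin(2\pi y/\ell)/2\pi$ for $0\le y\le\ell$, and $\varsigma(y)=1$ for $y\ge\ell$. At distance $y$ into a gap,
$$W*\mu=[\varsigma(y)+\varsigma(D-y)]/M.$$
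Since $\ell\le D/2$, we get $U=\varsigma(\min\{y,D-y\})/M$. The action across a gap is $\sqrt{2/M}\,[D-2(1-\kappa)\ell]$, which gives (4).

**Analytic repulsion in a box.** The Gaussian, sech and softened Coulomb potentials have positive Fourier transforms, so $\mu$ is unique. The function $W*\mu$ is real analytic, positive and vanishing at infinity. It is therefore nonconstant, and $K_0$ is finite.

A single atom cannot minimize $I$, because its potential is largest at the atom itself. Thus $|K|\ge2$. For large finite $\tau$, Theorem 1(a) and (b) apply to each atom separately.

**Exponential repulsion.** The measure $(dx+b\delta_0+b\delta_L)/(L+2b)$ has constant potential on $[0,L]$. By convexity of $I$ it is the minimizer. Hence $U=0$, and there is one cluster for every finite $\tau$.

**Gaussian repulsion in a harmonic trap.** For equal atoms at $x_1=\pm a$, the potential on the axis is
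$$\tfrac12\omega^2t+e^{-(t+a^2)/2}\,C(t),\qquad t=x_1^2,\quad C(t)=\cosh(a\sqrt t).$$
For $a^2\le1/2$ we have $C'\le C/4$ and $C''>0$. The potential therefore has positive second derivative in $t$. It is stationary at $t=a^2$ when $\omega^2=e^{-2a^2}$.

Moving off the axis raises the potential by at least $\frac12[\omega_\perp^2-(W*\mu)(x_1,0)]\,|x_\perp|^2$, and the bracket is positive. The atoms are thus its only minima, and both are nondegenerate. Convexity of $I$ identifies $\mu$. The axis is a path of least action, which gives (5).

For $\omega,\omega_\perp>1$, the inequality $e^{-r^2/2}\ge1-r^2/2$ shows in the same way that $\mu=\delta_0$ and that this minimum is nondegenerate.

**Other interactions.** For any smooth even $W$, the minimum of $I$ is a continuous concave function of $V\in C(\overline\Omega)$, and minimizers are its supergradients. By Mazur's theorem [16], it is Gâteaux differentiable on a dense $G_\delta$ set, where the minimizer is consequently unique. Adding $\epsilon\operatorname{dist}(x,K)$ to $V$ then preserves $\mu$ and makes $K_0=K$. Theorem 1(c) therefore applies to a dense set of traps for every such interaction.

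## References

[1] A. I. Streltsov, Phys. Rev. A **88**, 041602(R) (2013); arXiv:1307.5187.

[2] E. J. Mueller, T.-L. Ho, M. Ueda and G. Baym, Phys. Rev. A **74**, 033612 (2006).

[3] O. I. Streltsova, O. E. Alon, L. S. Cederbaum and A. I. Streltsov, arXiv:1312.6174; U. R. Fischer, A. U. J. Lode and B. Chatterjee, arXiv:1502.04889.

[4] F. Cinti *et al.*, Phys. Rev. Lett. **105**, 135301 (2010).

[5] A. J. Leggett, Rev. Mod. Phys. **73**, 307 (2001).

[6] A. Aftalion, X. Blanc and R. L. Jerrard, Phys. Rev. Lett. **99**, 135301 (2007); arXiv:0705.2499.

[7] N. Rougerie and D. Spehner, arXiv:1612.05758.

[8] A. Olgiati, N. Rougerie and D. Spehner, arXiv:2101.08690.

[9] D. Dimonte, M. Falconi and A. Olgiati, arXiv:1809.03586; J. Lee and A. Michelangeli, arXiv:2211.07133.

[10] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001).

[11] R. L. Hudson and G. R. Moody, Z. Wahrsch. Verw. Gebiete **33**, 343 (1976); M. Lewin, P. T. Nam and N. Rougerie, Adv. Math. **254**, 570 (2014).

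[12] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[13] L. Pitaevskii and S. Stringari, *Bose–Einstein Condensation* (Oxford, 2003).

[14] F. Wegner, Z. Phys. B **44**, 9 (1981); M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[15] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).

[16] R. R. Phelps, *Convex Functions, Monotone Operators and Differentiability*, 2nd ed. (Springer, 1993).
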